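\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\qqand}{\qquad\text{and}\qquad}

\begin{document}

\title{Universality of the Bi-Free Entropy of Planar Measures}
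\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the microstate bi-free entropy of one left and one right variable is as complicated as the microstate free entropy of arbitrary tuples. Up to a factor $e^{\eps N^2}$, the partition function of any bounded multi-matrix model is a ratio of two integrals over a single unitary matrix $U$ whose actions are linear in the numbers $|U_{ab}|^2$. It follows that no algorithm computes the bi-free entropy of a planar measure with piecewise constant density. This answers negatively the question of Charlesworth and Skoufranis on an integration formula. It also follows that the limit superior defining the entropy is a limit for all planar measures if and only if it is one for all tuples.
\end{abstract}

\maketitle

\section{Introduction}

Bi-free probability was founded by Voiculescu \cite{V2014} to treat left and right operators on a free product together. Its simplest objects are commuting pairs $(a,b)$ of one left and one right self-adjoint variable. The distribution of such a pair is a probability measure on the plane, determined by the two-band moments $\varphi(a^nb^m)$. So far these measures have proved about as tractable as measures on the line. Their convolutions are computed by the partial $R$-, $S$-, and $T$-transforms of \cite{V2016-1,V2016-2}, Skoufranis expressed the last two through $(\ell,r)$-cumulants in \cite{S2016}, and subordination was obtained in \cite{BBGS}.

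The other explicit formula of one-variable free probability is that for the entropy \cite{V1994}:
\begin{align}
\chi(a)=\iint\log|s-t|\,d\mu_a(s)\,d\mu_a(t)+\frac34+\frac12\log(2\pi). \label{eq:one-variable}
\end{align}
Charlesworth and Skoufranis defined microstate bi-free entropy in \cite{CS} and evaluated it on the bi-free central limit distributions. They asked in \cite[Question 10.3]{CS} whether the entropy $\chi(\mu)$ of a planar measure is also given by an integration formula. By Legendre transformation, this leads to the integrals
\begin{align}
I_K(N)=\int_{U(N)}\exp\Bigg(N\sum_{a,b=1}^N K\Big(\frac aN,\frac bN\Big)|U_{ab}|^2\Bigg)\,dU. \label{eq:IK}
\end{align}
For $K(x,y)=f(x)g(y)$ this is the Harish-Chandra--Itzykson--Zuber integral, whose asymptotics were found by Matytsin \cite{Ma} and proved by Guionnet and Zeitouni \cite{GZ}. Sufficiently small step functions $K$ are covered by \cite{CGM}.

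The purpose of this paper is to show that the integrals (\ref{eq:IK}) contain all multi-matrix models. Let $\Z_\Phi(N)$ be the partition function of any number of $N\times N$ self-adjoint contractions, interacting through any continuous function $\Phi$ of their joint law. For each $\eps>0$ we construct an integer $m$ and step functions $K,K'$ such that
\begin{align}
\left|\log\Z_\Phi(N)-\log\frac{I_K(mN)}{I_{K'}(mN)}\right|\leq\eps N^2\qquad\text{for all large }N \label{eq:main}
\end{align}
(Theorem \ref{thm:universal}). We draw two conclusions. First, by the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, no algorithm approximates $\chi(\mu)$, even when $\mu$ has a strictly positive rational step density on the unit square (Theorem \ref{thm:uncomputable}). Thus there is no formula for $\chi(\mu)$ that can be evaluated numerically, as (\ref{eq:one-variable}) can. Second, the limit superior in the definition of $\chi(\mu)$ can always be replaced by a limit inferior if and only if this is so for the free entropy of every tuple (Theorem \ref{thm:limit}). The latter is the convergence problem behind the large deviation theory of several random matrices (see \cite{BCG,J2026}).

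Microstate free entropy was recently shown to differ from its non-microstate counterpart on a tuple with very many variables \cite{OAI,J2026}, and Jekel remarks in \cite{J2026} that \cite{JNVWY} hints at wild behaviour of multivariable free entropy. Our results place such behaviour inside the two-band theory of a single commuting pair.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:det} shows that determinants and squared commutators can be inserted into (\ref{eq:IK}) by enlarging $U$. Section \ref{sec:pauli} uses them to force the Pauli relations. Section \ref{sec:universal} proves (\ref{eq:main}), and Section \ref{sec:entropy} deduces the statements about entropy.

One obstacle shapes the whole argument. The two-band moments of any pair of matrices can be approximated by commuting matrices. Hence no condition on these moments can force non-commutativity, and the usual method of encoding relations as constraints does not apply. We instead impose constraints having both commuting and anticommuting solutions, arranged so that the anticommuting solutions form a family of strictly larger dimension. The entropy then selects them.

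\section{Background and Preliminaries}
\label{sec:prelim}

Throughout, $\tau$ is the normalized trace on a matrix algebra, $\|x\|_2=\tau(x^*x)^{1/2}$, and $\|x\|$ is the operator norm. Unitary groups carry their Haar probability measures. A \emph{symmetry} is a self-adjoint unitary. For even $N$ we put $\sigma=1_{N/2}\oplus(-1_{N/2})$, and a \emph{random symmetry} is $U\sigma U^*$ with $U$ Haar distributed.

\subsection{Free and Bi-Free Entropy}

Let $x=(x_1,\ldots,x_n)$ be a self-adjoint tuple in a tracial von Neumann algebra. Let $\Gamma_R(x;k,N,\gamma)$ be the set of $n$-tuples of self-adjoint $N\times N$ matrices of norm at most $R$ whose moments of degree at most $k$ are within $\gamma$ of those of $x$. The free entropy of $x$ is
\[
\chi(x)=\sup_R\,\inf_{k,\gamma}\,\limsup_{N\to\infty}\left(\frac1{N^2}\log\vol\Gamma_R(x;k,N,\gamma)+\frac n2\log N\right).
\]
Now let $\mu$ be a compactly supported probability measure on $\bR^2$. Its bi-free entropy $\chi(\mu)$ is given by the same expression with $n=2$, where a microstate $(A,B)$ of norm at most $R$ need only satisfy
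\[
\left|\tau(A^iB^j)-\int s^it^j\,d\mu(s,t)\right|<\gamma\qquad(i+j\leq k).
\]
This is the quantity $\chi(X\sqcup Y)$ of \cite[Definition 2.2 and Remark 2.3]{CS} for a commuting pair with distribution $\mu$. In both cases $\underline\chi$ denotes the version with $\liminf$. For one variable, $\chi=\underline\chi$ is given by (\ref{eq:one-variable}), for any cutoff $R$ larger than the norm (see \cite{V1994} and \cite[Section 5.6]{HP}).

Let $\T_n$ be the compact space of laws of $n$-tuples of self-adjoint contractions in tracial von Neumann algebras. Let $\B_N$ be the set of self-adjoint $N\times N$ contractions. For continuous $\Phi:\T_n\to\bR$ we set
\[
\Z_\Phi(N)=\bE\exp\big(N^2\Phi(A_1,\ldots,A_n)\big),
\]
where the $A_i$ are independent and uniformly distributed in $\B_N$. By Selberg's integral, $N^{-2}\log\vol\B_N+\frac12\log N$ converges.

\subsection{Step Kernels}

For $d\geq1$, let $E_i\in M_N$ be the diagonal projection onto the coordinates $a$ with $a/N\in(\frac{i-1}d,\frac id]$. We write $\D_d$ for the real span of $E_1,\ldots,E_d$, and regard an element of $\D_d$ as defined for all $N$ at once. For $U\in U(N)$, let $\rho(U)$ be the $d\times d$ matrix
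\[
\rho(U)_{ij}=\tau(E_iUE_jU^*).
\]
If $d$ divides $N$, then $\rho(U)$ lies in the polytope $\Pi_d$ of non-negative matrices whose row and column sums are all $1/d$. We write $|\rho|=\max_{i,j}|\rho_{ij}|$.

A \emph{kernel of order $d$} is a real $d\times d$ matrix $K$, identified with a step function on $(0,1]^2$. With $\langle K,\rho\rangle=\sum K_{ij}\rho_{ij}$, we have
\[
I_K(N)=\int_{U(N)}e^{N^2\langle K,\rho(U)\rangle}\,dU,\qquad\text{and we set}\qquad F_K=\limsup_{N\to\infty}\frac1{N^2}\log I_K(N).
\]
Adding a constant to $K$ adds that constant to $N^{-2}\log I_K(N)$. Changing the entries of $K$ by at most $\eps$ changes it by at most $\eps$.

A Haar unitary of size $N+1$ can be written as $T(U\oplus1)$, where $U\in U(N)$ is Haar distributed and $T-1$ has rank at most two. Under this coupling $\rho$ changes by $O(N^{-1/2})$. Consequently $F_K$ may be computed along the multiples of any fixed integer.

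\subsection{Estimates for Haar Measure}

We use three standard facts.

\begin{enumerate}
\item[(H1)] The upper right $N\times k$ block $Y$ of a Haar unitary of size $N+k$ is uniformly distributed in $\{\|Y\|\leq1\}$. This set has volume $\prod_{i=0}^{N-1}\prod_{j=1}^k\frac{\pi}{i+j}$. See \cite{Co,Hua}.

\item[(H2)] There is a universal $C$ with the following properties for $0<\delta\leq1$. In operator norm, $U(N)$ has a $\delta$-net with at most $(C/\delta)^{N^2}$ points, and the projections of a given rank in $M_N$ have one with at most $(C/\delta)^{N^2/2}$ points. A $\|\cdot\|_2$-ball of radius $\delta$ has measure at most $(C\delta)^{N^2}$ in $U(N)$, and at most $(C\delta)^{N^2/2}$ in the space of projections of rank $N/2$. See \cite{Sz,Pa}.

\item[(H3)] There is a universal $c>0$ with the following property. Let $f$ be a real function on a product of unitary groups, each of size at least $N\geq3$. If $f$ is $\Lambda$-Lipschitz for the $\ell^2$-sum of the unnormalized Hilbert--Schmidt metrics, then $\bP(f\geq\bE f+t)\leq e^{-cNt^2/\Lambda^2}$. See \cite[Theorem 5.17]{Me}.
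\end{enumerate}

The next observation lets us discard very unlikely events.

\begin{lem}
\label{lem:discard}
Let $f,g$ be random variables with values in $[-B,B]$ such that $\bP(|f-g|>\eps)\leq e^{-2BN^2}$. Then
\[
\big|\log\bE e^{N^2f}-\log\bE e^{N^2g}\big|\leq\eps N^2+\log2.
\]
\end{lem}
\begin{proof}
We have $\bE e^{N^2f}\leq e^{\eps N^2}\bE e^{N^2g}+e^{-BN^2}\leq2e^{\eps N^2}\bE e^{N^2g}$, and likewise with $f$ and $g$ exchanged.
\end{proof}

\subsection{Approximate Relations}

Two results will turn approximate relations into exact ones.

\begin{enumerate}
\item[(R1)] Fix a finite-dimensional C$^*$-algebra $\mathcal C$ with finitely many self-adjoint generators, and let $\pi$ be a unital $*$-representation of $\mathcal C$ on $\bC^M$. Suppose a unitary (respectively, a projection) $y$ satisfies $\|[y,\pi(c)]\|_2\leq\delta$ for each generator $c$. Then $y$ is within $C\delta$ in $\|\cdot\|_2$ of a unitary (respectively, a projection) in $\pi(\mathcal C)'$.

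\item[(R2)] (Gowers--Hatami \cite{GH}) There is a universal $C$ with the following property. Let $H$ be a finite group and let $f:H\to U(M)$ satisfy $\|f(gh)-f(g)f(h)\|_2\leq\delta\leq1/C$ for all $g,h$. Then $H$ has a unitary representation on a space $\bC^{M'}\supseteq\bC^M$, with $M'\leq(1+C\delta^2)M$, whose compression to $\bC^M$ is everywhere within $C\delta$ of $f$ in $\|\cdot\|_2$.
\end{enumerate}

For (R1), average $y$ over conjugation by the unitaries of $\pi(\mathcal C)$. A nearest unitary or projection to the average is given by polar decomposition or functional calculus, and can be taken in $\pi(\mathcal C)'$. The constant $C$ can be computed by expressing matrix units of $\mathcal C$ in the generators.

\subsection{Non-Local Games}

We need the theorem $\mathrm{MIP}^*=\mathrm{RE}$ in the following form.

\begin{thm}[\cite{JNVWY}; see also {\cite[Theorem 3.2]{MS}}]
\label{thm:MIP}
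From a Turing machine one can compute a finite set of questions $x$, a finite set of answers $a\in\{1,\ldots,k\}$, and non-negative rational numbers $c(x,y,a,b)$ such that
\[
\omega(P)=\sum_{x,y,a,b}c(x,y,a,b)\,\tau(P^x_aP^y_b)
\]
has the following properties. If the machine halts, then $\omega(P)=1$ for some projections $P^x_a$ in a matrix algebra with $\sum_aP^x_a=1$. If it does not halt, then $\omega(P)\leq\frac12$ for all positive matrices $P_a^x$ with $\sum_aP^x_a\leq1$.
\end{thm}

The first property is the existence of a perfect finite-dimensional synchronous strategy. The second is the bound on the quantum value, applied to the maximally entangled state after completing the $P^x_a$ to measurements.

\section{Determinantal Actions}
\label{sec:det}

We first enlarge the class of integrals (\ref{eq:IK}). In this section $N$ runs over the multiples of $d$.

\begin{defn}
A \emph{determinantal action of order $d$} is a function on the groups $U(N)$ of the form
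\[
S(U)=\langle K,\rho(U)\rangle-\sum_{t=1}^pL_t\,\tau\log(a_t+Ub_tU^*),
\]
where $K$ is a kernel of order $d$, the elements $a_t,b_t\in\D_d$ are strictly positive, and each $L_t$ is a positive integer multiple of $1/d$. A function is \emph{admissible} if it is a limit of determinantal actions of order $d$ with integer $L_t$, uniformly in $N$ and $U$. In either case we write $I_S(N)=\int_{U(N)}e^{N^2S(U)}\,dU$.
\end{defn}

Constants are admissible, and so are sums of admissible functions.

\begin{prop}
\label{prop:remove}
Let $S_0,S_1$ be admissible and let $\eps>0$. There are an integer $m$ and rational kernels $K_0,K_1$ such that
\[
|\log I_{S_i}(N)-\log I_{K_i}(mN)|\leq\eps N^2\qquad(i=0,1)
\]
for all large multiples $N$ of $d$.
\end{prop}

The idea, familiar from induced matrix models, is that an inverse determinant is a Gaussian integral. Here the Gaussian matrix will be a block of a larger unitary.

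\begin{lem}
\label{lem:remove}
Let $S(U)=S'(U)-L\,\tau\log(a+UbU^*)$ be a determinantal action of order $d$, with one determinant singled out, and let $\eps>0$. There is a determinantal action $\tilde S$ of order $(1+L)d$, with one determinant fewer, such that $|\log I_S(N)-\log I_{\tilde S}((1+L)N)|\leq\eps N^2$ for large $N$.
\end{lem}
\begin{proof}
Put $k=LN$ and $\tilde N=N+k$. Define $\tilde S'$ by extending the kernel of $S'$ by zero, extending each of its $a_t$ and $b_t$ by $\frac12$ on the last $k$ coordinates, and dividing the kernel and the $L_t$ by $1+L$. Then
\begin{align}
\tilde N^2\tilde S'(U\oplus U')=N^2S'(U)\qquad(U\in U(N),\ U'\in U(k)). \label{eq:extension}
\end{align}
Write a Haar unitary $\tilde U\in U(\tilde N)$ in blocks, with $Y=\tilde U_{12}$ and $\tilde U_{11}=(1-YY^*)^{1/2}U$. By invariance under right multiplication by $U(N)\oplus1$, the unitary $U$ is Haar distributed and independent of $Y$. Since $\tilde U_{21}^*\tilde U_{21}=U^*YY^*U$, we have
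\[
Q:=\Tr(aYY^*)+\Tr(b\,\tilde U_{21}^*\tilde U_{21})=\Tr\big(Y^*(a+UbU^*)Y\big).
\]
The first expression is linear in the squared moduli of the entries of $\tilde U$. Hence, for $\kappa>0$, the equation $\tilde N^2\tilde S=\tilde N^2\tilde S'-\kappa NQ$ defines a determinantal action.

Let $U'$ be the unitary part of $\tilde U_{22}$. Each of the four blocks of $\tilde U-U\oplus U'$ has squared Hilbert--Schmidt norm at most $\Tr(YY^*)\leq\|a^{-1}\|Q$. Moreover $\tilde S'$ is Lipschitz in $\|\cdot\|_2$, uniformly in $N$. By (\ref{eq:extension}), there is a $\Lambda$ independent of $N$ and $\kappa$ such that
\[
|\tilde N^2\tilde S'(\tilde U)-N^2S'(U)|\leq2\Lambda N^{3/2}Q^{1/2}\leq\theta(N^2+\kappa NQ),\qquad\text{where }\theta=\Lambda\kappa^{-1/2}.
\]
Take $\kappa$ so large that $\theta\leq\frac12$. For $\kappa'=(1\pm\theta)\kappa$, integration over all complex $N\times k$ matrices gives
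\[
\int e^{-\kappa'NQ}\,dY=\Big(\frac{\pi}{\kappa'N}\Big)^{kN}\det(a+UbU^*)^{-k}.
\]
A standard complex Gaussian $N\times k$ matrix has norm at most $2(\sqrt N+\sqrt k)$ with probability tending to one. So if also $\kappa\geq8\|a^{-1}\|(1+\sqrt L)^2$, then for large $N$ the set $\{\|Y\|\leq1\}$ carries at least half of this integral, whatever $U$ is. Using (H1), we obtain
\[
\left|\frac1{N^2}\log\frac{I_{\tilde S}(\tilde N)}{I_S(N)}-\frac1{N^2}\sum_{i=0}^{N-1}\sum_{j=1}^k\log\frac{i+j}{\kappa N}\right|\leq\theta-L\log(1-\theta)+\frac{\log2}{N^2}.
\]
The normalized double sum tends to $\int_0^1\int_0^L\log\frac{s+t}{\kappa}\,dt\,ds$. It remains to take $\kappa$ large and to cancel this limit by adding a constant to the kernel of $\tilde S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:remove}]
We may assume that $S_0$ and $S_1$ are determinantal with integer $L_t$. By adding a term with $a_t=b_t=\frac12$, we may assume that $m=1+\sum_tL_t$ is the same for both. Apply Lemma \ref{lem:remove} to each determinant in turn. The $t^{\mathrm{th}}$ step adds $L_tN$ to the size of the matrix, so the final size is $mN$. Finally, approximate the resulting kernels by rational ones.
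\end{proof}

Only two kinds of admissible functions will be needed.

\begin{lem}
\label{lem:admissible}
The following functions of $U$ are admissible.
\begin{enumerate}
\item $-\beta\|[a,UbU^*]\|_2^2$, where $\beta>0$, $a\in\D_d$ is a symmetry or a projection, and $b\in\D_d$ is a symmetry.
\item $-\tau\log(1-qaq)$, where $a\in\D_d$ has norm at most $\frac12$ and $q=UbU^*$ for a projection $b\in\D_d$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Replacing a projection $a$ by $2a-1$, we may assume that $a$ is a symmetry. Put $x=UbU^*$ and $c=ax+xa$. Then $(a\pm x)^2=2\pm c$ and $c^2=4-|[a,x]|^2$. Thus, for $0<\lambda<\frac12$,
\[
\prod_{\pm,\pm}\det\Big(\big(\tfrac12\pm\lambda a\big)+\big(\tfrac12\pm\lambda x\big)\Big)=\det\big((1-2\lambda^2)^2-\lambda^4c^2\big)=\det\big(1-4\lambda^2+\lambda^4|[a,x]|^2\big).
\]
Given a positive integer $L$, choose $\lambda$ with $\lambda^4/(1-4\lambda^2)=\beta/L$. We see that $-L\,\tau\log(1+\frac\beta L|[a,x]|^2)$ is a determinantal action. It differs from $-\beta\|[a,x]\|_2^2$ by at most $8\beta^2/L$.

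(2) For $T>0$ we have $1-a+T(1-q)=(\frac34-a)+(\frac14+T(1-q))$. The Schur complement of the corner $q(1-a)q$ in $1-a$ lies between $0$ and $2$. Therefore
\[
0\leq\tau\log\big(1-a+T(1-q)\big)-\tau(1-q)\log T-\tau\log(1-qaq)\leq\frac2T.\qedhere
\]
\end{proof}

\section{Forcing the Pauli Relations}
\label{sec:pauli}

Let $G=\bZ_2^g$ with $g\geq2$, with basis $e_1,\ldots,e_g$ and the usual pairing $u\cdot w\in\bZ_2$, and put $D=|G|$. Let $N$ be even, put $M=DN$, and identify $\bC^M$ with $\ell^2(G)\otimes\bC^N$. The Pauli operators are
\[
X_0^u(\delta_z\otimes\xi)=\delta_{z+u}\otimes\xi\qqand Z_0^w(\delta_z\otimes\xi)=(-1)^{w\cdot z}\delta_z\otimes\xi.
\]
They form two unitarily equivalent representations $X_0$ and $Z_0$ of $G$. For $\Sigma\subseteq G$, let $1_\Sigma$ be the projection of $\ell^2(G)$ onto $\ell^2(\Sigma)$.

Suppose we are given three disjoint sets $\Sigma_1,\Sigma_2,\Sigma_3\subseteq G$, such that the differences of elements of each one generate $G$. Put $v_{0,j}=1_{\Sigma_j}\otimes\frac{1+\sigma}2$. The operators $Z_0^w$ and $v_{0,j}$ lie in $\D_{2D}$.

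\begin{defn}
A \emph{configuration} is a tuple $(X,Z,v)=((X^u)_{u\in G},(Z^w)_{w\in G},(v_j)_{j=1}^3)$ such that $X$ is unitarily conjugate to $Z_0$, and $(Z,v)$ is unitarily conjugate to $(Z_0,v_0)$. Writing $P_z=\frac1D\sum_w(-1)^{w\cdot z}Z^w$, we define its \emph{energy} by
\[
\E(X,Z,v)=\sum_{u\cdot w=0}\|[Z^w,X^u]\|_2^2+\sum_{j=1}^3\ \sum_{\substack{z,z'\in\Sigma_j\\ z\neq z'}}\big\|\big[(P_z+P_{z'})v_j,\,X^{z+z'}\big]\big\|_2^2.
\]
For $U\in U(M)$ we put $\E(U)=\E(UZ_0U^*,Z_0,v_0)$.
\end{defn}

By Lemma \ref{lem:admissible}, $-\beta\E$ is admissible for every $\beta>0$. Let $\nu_\beta$ be the probability measure on $U(M)$ with density proportional to $e^{-\beta M^2\E}$. Although $\E(U)=0$ for $U=1$, this measure concentrates near the anticommuting solutions.

\begin{thm}
\label{thm:pauli}
Let $0<\eta\leq1$ and $B>0$. For all sufficiently large $\beta$, and then all sufficiently large even $N$, the following holds with $\nu_\beta$-probability at least $1-e^{-BM^2}$. There is a block diagonal unitary $W=\bigoplus_{z\in G}W_z$ such that
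\[
\|UZ_0^uU^*-WX_0^uW^*\|_2\leq\eta\qquad(u\in G).
\]
\end{thm}

In the rest of this section, $C$ denotes constants depending only on $G$. The distance between two tuples is the largest $\|\cdot\|_2$-distance between corresponding entries. For projections $q_1,q_2,q_3\in M_k$, we write
\[
\bc(q_1,q_2,q_3)=\big(X_0,Z_0,(1_{\Sigma_j}\otimes q_j)_{j=1}^3\big),\qquad\text{acting on }\ell^2(G)\otimes\bC^k.
\]
When $k=N$ and the $q_j$ have rank $N/2$, this is a configuration of energy zero. The first lemma says that a configuration of low energy is close to a direct sum of such a tuple and a completely commutative one.

\begin{lem}
\label{lem:structure}
Let $0<\delta\leq1/C$ and $N\geq\delta^{-2}$. Every configuration with $\E\leq\delta^2$ is within $C\delta$ of a unitary conjugate of $\bc(q_1,q_2,q_3)\oplus\bc'$. Here $q_1,q_2,q_3\in M_k$ are projections, $0\leq k\leq N$, and $\bc'$ is a tuple of diagonal matrices with entries in $\{0,1,-1\}$.
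\end{lem}
\begin{proof}
Let $H$ be the group generated by two copies $\{\mathsf x^u\}$ and $\{\mathsf z^w\}$ of $G$, subject to $\mathsf x^u\mathsf z^w=\mathsf z^w\mathsf x^u$ whenever $u\cdot w=0$. Write $\mathsf x_i=\mathsf x^{e_i}$, $\mathsf z_i=\mathsf z^{e_i}$, and $J_i=(\mathsf x_i\mathsf z_i)^2$. For $i\neq j$ the subgroups $\langle\mathsf x_i,\mathsf z_i\rangle$ and $\langle\mathsf x_j,\mathsf z_j\rangle$ commute, so the relation for $u=w=e_i+e_j$ reads $J_iJ_j=1$. Hence $J_i$ is central. As $\mathsf x_iJ_i\mathsf x_i=J_i^{-1}$, all the $J_i$ equal one central element $J$ with $J^2=1$. It follows that $H$ is the Pauli group, of order $2D^2$, and
\[
\bC[H]=\bC^{D^2}\oplus M_D.
\]
On the first summand $J=1$. On the second, $\mathsf x$ and $\mathsf z$ act as $X_0$ and $Z_0$.

Choose a word for each element of $H$ and evaluate it at $(X,Z)$. The multiplication table of $H$ follows from the defining relations in boundedly many steps, so the resulting map is multiplicative up to $C\delta$. Apply (R2). By discarding irreducible summands, we find an invariant subspace $\mathcal H\subseteq\bC^{M'}$ of dimension between $M-D$ and $M$. Move $\mathcal H$ into $\bC^M$ by a unitary fixing $\mathcal H\cap\bC^M$ pointwise, and let $H$ act trivially on the rest of $\bC^M$. These changes have rank at most $C(\delta^2M+1)$. We obtain a representation $\pi$ of $H$ on $\bC^M$ such that $(\pi(\mathsf x),\pi(\mathsf z))$ is within $C\delta$ of $(X,Z)$.

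Let $\mathsf p_z=\frac1D\sum_w(-1)^{w\cdot z}\mathsf z^w$. Fix $j$ and put $\mathsf p=\sum_{z\in\Sigma_j}\mathsf p_z$. For $z\neq z'$, the element $\mathsf p_z+\mathsf p_{z'}$ involves only those $\mathsf z^w$ with $w\cdot(z+z')=0$, so it commutes with $\mathsf x^{z+z'}$. We claim that the self-adjoint elements
\begin{align}
\mathsf p_z\qqand(\mathsf p_z+\mathsf p_{z'})\mathsf x^{z+z'}\qquad(z,z'\in\Sigma_j,\ z\neq z') \label{eq:generators}
\end{align}
generate the corner $\mathsf p\,\bC[H]\,\mathsf p=\bC^{D|\Sigma_j|}\oplus M_{|\Sigma_j|}$. Their images generate the first summand, because for fixed $z$ the elements $z+z'$ generate $G$. Their images generate the second, because they yield all matrix units. The two summands have no simple quotient in common, and the claim follows.

The projection $v_j$ commutes with each $P_z$ and lies under $\sum_{z\in\Sigma_j}P_z$. Together with $\E\leq\delta^2$, this shows that $v_j$ commutes up to $C\delta$ with the images of (\ref{eq:generators}) under $\pi$. Apply (R1) to the unital algebra they generate, and multiply the resulting projection by $\pi(\mathsf p)$. We obtain a projection $v_j'\leq\pi(\mathsf p)$ that is within $C\delta$ of $v_j$ and commutes with $\pi(\mathsf p\,\bC[H]\,\mathsf p)$. In particular it commutes with $\pi(J)$.

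Identify the $(-1)$-eigenspace of $\pi(J)$ with $\ell^2(G)\otimes\bC^k$. There $v_j'=1_{\Sigma_j}\otimes q_j$ for a projection $q_j$. On the $(+1)$-eigenspace, $\pi(H)$ is commutative and commutes with each $v'_j$. The three projections $v_j'$ are orthogonal because the $\Sigma_j$ are disjoint. So on this eigenspace the whole tuple can be diagonalized.
\end{proof}

Let $\M$ be the set of configurations. The group $U(M)\times U(M)$ acts on $\M$ transitively and isometrically, by conjugating $X$ and $(Z,v)$ separately. Let $\fm$ be the invariant probability measure, and let $b(\delta)$ be the measure of a closed ball of radius $\delta$.

The set $\M$ lies in the unit ball of a real normed space of dimension $(2D+3)M^2$. Comparing volumes in that space, we see that for $t\geq1$,
\begin{align}
\fm(\mathcal A)\leq(3t)^{CM^2}b(\delta)\quad\text{if $\mathcal A\subseteq\M$ lies in a ball of radius $t\delta$.} \label{eq:doubling}
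\end{align}
The centre of this ball need not belong to $\M$. In particular, $b(\delta)\geq(\delta/3)^{CM^2}$ for $\delta\leq1$.

Call a configuration \emph{bad} if $(X,Z)$ is not within $\eta$ of any unitary conjugate of $(X_0,Z_0)$.

\begin{lem}
\label{lem:upper}
For $0<\delta\leq\eta/C$ and all sufficiently large even $N$,
\[
\fm(\text{bad and }\E\leq\delta^2)\leq C^{M^2}\delta^{-M^2-(1-\eta^2/16)N^2/2}\,b(\delta).
\]
\end{lem}
\begin{proof}
In Lemma \ref{lem:structure}, the pair $(X,Z)$ is within $C\delta+2\sqrt{1-k/N}$ of a conjugate of $(X_0,Z_0)$. For a bad configuration this forces $k\leq(1-\eta^2/16)N$.

We count the tuples in Lemma \ref{lem:structure} up to distance $C\delta$. Two projections can be conjugated simultaneously to a direct sum of $1\times1$ blocks and of $2\times2$ blocks described by one angle each. We may assume that $(q_1,q_2)$ has this form, by absorbing a unitary of $\bC^k$ into the conjugating unitary. For fixed $\delta$, there are then $e^{O(N)}$ choices for $k$, $\bc'$, $(q_1,q_2)$, and the rank of $q_3$. By (H2), there are at most $(C/\delta)^{k^2/2}$ choices for $q_3$ and at most $(C/\delta)^{M^2}$ for the conjugating unitary. Now apply (\ref{eq:doubling}) to each of the resulting balls of radius $C\delta$.
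\end{proof}

\begin{lem}
\label{lem:lower}
For $0<\delta\leq1/C$ and all even $N$,
\[
\fm(\E\leq C\delta^2)\geq C^{-M^2}\delta^{-M^2-N^2/2}\,b(\delta).
\]
\end{lem}
\begin{proof}
Let $\M_0$ be the set of configurations $W\bc(q_1,q_2,q_3)W^*$, where $W\in U(M)$ and the $q_j\in M_N$ are projections of rank $N/2$. Choose $W,q_1,q_2,q_3$ independently and uniformly. We bound the probability that the resulting point is within $2\delta$ of a given point of $\M_0$. By invariance we may take that point to be $\bc(q_1',q_2',q_3')$.

On this event $W$ commutes with $X_0$ and $Z_0$ up to $2\delta$. By (R1), there is a point $w$ in a fixed $\delta$-net of $U(N)$ such that
\[
\|W-1\otimes w\|_2\leq C\delta,\qquad\text{and hence}\qquad\|q_j-w^*q_j'w\|_2\leq C\delta\quad(j=1,2,3).
\]
For fixed $w$ these four events are independent. By (H2), the probability is at most
\[
(C/\delta)^{N^2}(C\delta)^{M^2}(C\delta)^{3N^2/2}\leq C^{M^2}\delta^{M^2+N^2/2}.
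\]
So a maximal subset of $\M_0$ with mutual distances exceeding $2\delta$ has at least $C^{-M^2}\delta^{-M^2-N^2/2}$ points. The $\delta$-balls about these points are disjoint. On them $\E\leq C\delta^2$, since $\sqrt\E$ is Lipschitz and vanishes on $\M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pauli}]
Write $\beta=\delta^{-2}$ and $\delta=e^{-T}$, with $T$ large. By Lemma \ref{lem:lower},
\[
\int_\M e^{-\beta M^2\E}\,d\fm\geq C^{-M^2}\delta^{-M^2-N^2/2}\,b(\delta)\geq e^{-CTM^2}.
\]
Split the bad configurations according to whether $\E\leq(T\delta)^2$. Lemma \ref{lem:upper} at scale $T\delta$, together with (\ref{eq:doubling}), gives
\[
\int_{\text{bad}}e^{-\beta M^2\E}\,d\fm\leq T^{CM^2}\delta^{-M^2-(1-\eta^2/16)N^2/2}\,b(\delta)+e^{-T^2M^2}
\]
for large $N$. The ratio of the two integrals is therefore at most
\[
\exp\Big(M^2\Big(C\log T-\frac{\eta^2T}{32D^2}\Big)\Big)+\exp\big(M^2(CT-T^2)\big),
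\]
which is at most $e^{-BM^2}$ once $T$ is large.

If $U$ is Haar distributed, then conjugating $(UZ_0U^*,Z_0,v_0)$ by an independent Haar unitary gives a configuration with law $\fm$. Energy and badness are invariant under conjugation. Hence, with $\nu_\beta$-probability at least $1-e^{-BM^2}$, the pair $(UZ_0U^*,Z_0)$ is within $\eta$ of $W(X_0,Z_0)W^*$ for some unitary $W$. This $W$ commutes with $Z_0$ up to $\eta$, so by (R1) it is within $C\eta$ of a block diagonal unitary. Starting from $\eta/C$ in place of $\eta$ completes the proof.
\end{proof}

\begin{rem}
Enforcing the Pauli relations approximately and rounding them by (R2) is a standard device in quantum self-testing (see \cite{NV,JNVWY}). There anticommutation is tested directly. Here it is selected by a count of dimensions: three projections in $M_N$ have about $N^2/2$ moduli, and they can be independent only where $J=-1$.
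\end{rem}

\section{Universality}
\label{sec:universal}

We can now prove the main theorem.

\begin{thm}
\label{thm:universal}
Let $n\geq1$, let $\Phi:\T_n\to\bR$ be continuous, and let $\eps>0$. There are a positive integer $m$ and rational kernels $K,K'$ such that
\[
\left|\log\Z_\Phi(N)-\log\frac{I_K(mN)}{I_{K'}(mN)}\right|\leq\eps N^2
\]
for all sufficiently large $N$. If $\eps$ is rational and $\Phi=\re\tau(f)$ for a non-commutative polynomial $f$ with rational coefficients, then $m$, $K$, and $K'$ can be computed from $f$ and $\eps$.
\end{thm}

A \emph{word potential} is a real linear combination $V$ of functions $\re\tau(r_{i_1}\cdots r_{i_k})$ of finitely many symmetries $r_1,r_2,\ldots$. We write $\Z'_V(N)=\bE e^{N^2V(r)}$, where the $r_i$ are independent random symmetries of size $N$.

\begin{lem}
\label{lem:words}
Given $\Phi$ and $\eps$, there is a word potential $V$ with $|\log\Z_\Phi(N)-\log\Z'_V(2N)|\leq\eps N^2$ for all large $N$.
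\end{lem}
\begin{proof}
For $\lambda\in\T_n$, let $\bar\lambda$ be the law with the complex conjugate moments. The uniform measure on $\B_N$ is invariant under entrywise conjugation. So replacing $\Phi(\lambda)$ by $\max(\Phi(\lambda),\Phi(\bar\lambda))$ changes $\Z_\Phi(N)$ by a factor of at most $2$, and we may assume $\Phi(\lambda)=\Phi(\bar\lambda)$. Approximate $\Phi$ by the Stone--Weierstrass theorem, and average the approximant over $\lambda$ and $\bar\lambda$. In this way we may assume that $\Phi$ is a real linear combination of real parts of products of moments.

Let $r_0,\ldots,r_n$ be independent random symmetries of size $2N$, and put $p=\frac{1+r_0}2$. If $Y$ is a square complex matrix, then $Y\mapsto YY^*$ carries Lebesgue measure to a multiple of Lebesgue measure on the positive cone. By (H1), the compressions $A_i=pr_ip$, acting on the range of $p$, are therefore independent and uniform in $\B_N$. Their moments are
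\[
\tau(A_{i_1}\cdots A_{i_k})=2\tau(pr_{i_1}p\cdots pr_{i_k}p).
\]
Thus $\Phi$ becomes a real linear combination of terms $\re\prod_s\tau(w_s)$, where the $w_s$ are words in $r_0,\ldots,r_n$. If $\Phi=\re\tau(f)$ with $f$ real, this is already a word potential, and we take $V=\Phi/4$.

In general, take further independent random symmetries $r_1',\ldots,r_h'$, and put $\mathcal A(w)=\frac1h\sum_jr_j'wr_j'$. Fix a unitary $w\in M_{2N}$. Unitary invariance and $\Tr r_j'=0$ give
\[
\bE\, r_j'wr_j'=\frac{4N^2\tau(w)-w}{4N^2-1},\qquad\text{so}\qquad\bE\|\mathcal A(w)-\tau(w)\|_2\leq h^{-1/2}+N^{-2}.
\]
As a function of the Haar unitaries defining the $r'_j$, the quantity $\|\mathcal A(w)-\tau(w)\|_2$ is Lipschitz with constant $4/\sqrt{2hN}$. By (H3), it exceeds its mean by $h^{-1/4}$ with probability at most $e^{-c\sqrt hN^2/4}$. Also
\[
\Big|\tau\Big(\prod_s\mathcal A(w_s)\Big)-\prod_s\tau(w_s)\Big|\leq\sum_s\|\mathcal A(w_s)-\tau(w_s)\|_2,
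\]
and both terms on the left are bounded by $1$. For large $h$, Lemma \ref{lem:discard} thus lets us replace each $\re\prod_s\tau(w_s)$ by the word potential $\re\tau(\prod_s\mathcal A(w_s))$. Dividing by $4$ gives $V$.
\end{proof}

Fix a word potential $V$, and rename its variables $r_1,\ldots,r_n$. Since $r_1^2=1$, we may assume that its words have lengths between $3$ and some integer $l$. We use the notation of Section \ref{sec:pauli} with
\[
G=G_1\times G_2,\qquad G_1=\bZ_2^{g_1},\qquad G_2=\bZ_2^l,\qquad 2^{g_1-1}>n+2(g_1+1).
\]
Choose distinct $y_1,\ldots,y_n\in G_1$. A set containing more than half of $G_1$ contains an affine basis, which has $g_1+1$ elements. So we can successively choose three disjoint affine bases $\Sigma_j'$ of $G_1$ avoiding the $y_i$. Put
\[
\Sigma_j=\Sigma_j'\times G_2\qqand\Omega=\{y_1,\ldots,y_n\}\times G_2.
\]
The blocks indexed by $\Omega$ do not meet the $\Sigma_j$. They will carry copies of the variables $r_i$.

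\begin{defn}
Let $\Psi(X,\mathbf r)$ be a real function of a unitary representation $X$ of $G$ on $\bC^M$ and a family $\mathbf r=(r_z)_{z\in\Omega}$ of symmetries in $M_N$. We call $\Psi$ \emph{covariant} if it is bounded and Lipschitz in $\|\cdot\|_2$, uniformly in $N$, and
\[
\Psi\big(WXW^*,(W_zr_zW_z^*)_z\big)=\Psi(X,\mathbf r)
\]
for every block diagonal unitary $W$. We then define $\widehat\Psi(U)=\Psi(UZ_0U^*,(\sigma)_{z\in\Omega})$ for $U\in U(M)$.
\end{defn}

In the expectations below, $\mathbf r$ is a family of independent random symmetries.

\begin{lem}
\label{lem:transfer}
Let $\Psi$ be covariant and let $\eps>0$. For all sufficiently large $\beta$, and then all sufficiently large even $N$,
\[
\left|\log\frac{I_{\widehat\Psi-\beta\E}(M)}{I_{-\beta\E}(M)}-\log\bE e^{M^2\Psi(X_0,\mathbf r)}\right|\leq\eps M^2.
\]
\end{lem}
\begin{proof}
The ratio equals $\int e^{M^2\widehat\Psi}\,d\nu_\beta$. Let $W'=\bigoplus_zW'_z$, where the $W'_z$ are independent Haar unitaries for $z\in\Omega$, and $W'_z=1$ otherwise. Then $W'$ commutes with $Z_0$ and $v_0$, so $\nu_\beta$ is invariant under $U\mapsto W'U$. Averaging over $W'$ and using covariance gives
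\[
\int e^{M^2\widehat\Psi}\,d\nu_\beta=\int e^{M^2\psi(UZ_0U^*)}\,d\nu_\beta(U),\qquad\text{where }\psi(X)=\frac1{M^2}\log\bE e^{M^2\Psi(X,\mathbf r)}.
\]
The function $\psi$ is bounded and Lipschitz, uniformly in $N$. By covariance again, $\psi(WX_0W^*)=\psi(X_0)$ for every block diagonal unitary $W$. The result now follows from Theorem \ref{thm:pauli} and Lemma \ref{lem:discard}, applied to $\psi(UZ_0U^*)$ and the constant $\psi(X_0)$.
\end{proof}

We write $r_{i,h}$ for $r_{(y_i,h)}$. The next lemma recovers $V$ when all copies of each variable agree. It uses the familiar linearization of a word by a block cyclic shift.

\begin{lem}
\label{lem:pencil}
For every $\eps>0$ there is a covariant $\Theta$, with $\widehat\Theta$ admissible, such that
\[
|D^2\Theta(X_0,\mathbf r)-V(r_1,\ldots,r_n)|\leq\eps
\]
whenever $r_{i,h}=r_i$ for all $i$ and $h$.
\end{lem}
\begin{proof}
By additivity we may assume $V=c\re\tau(w)$, where $c>0$, $w=\pm r_{i_1}\cdots r_{i_k}$, and $3\leq k\leq l$. Let $\epsilon_1$ be the sign in $w$, and let $\epsilon_2=\cdots=\epsilon_k=1$. Write $h=(h_1,\ldots,h_l)$ for elements of $G_2$, and read the index $s$ modulo $k$. Define
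\[
a=\sum_{s=1}^k\epsilon_s\sum_{h\in G_2}(-1)^{h_s+h_{s+1}}\,1_{\{(y_{i_s},h)\}}\otimes r_{i_s,h}\qqand q=\sum_{s=1}^k\frac1D\sum_{(y,h)\in G}(-1)^{h_s}X^{(y,h)}.
\]
Then $a$ is self-adjoint with $\|a\|\leq k$, and $q$ is a spectral projection of $X$. For a positive integer $L$, define $\lambda>0$ by $2DL\lambda^k=c$, and put
\[
\Theta(X,\mathbf r)=-L\,\tau\log\Big(1-\frac{\lambda|G_1|}{1+\lambda^2}\,qaq\Big)-\frac{Lk}{D}\log(1+\lambda^2).
\]
For large $L$ we have $\lambda|G_1|k\leq\frac12$. Then $\Theta$ is covariant, and $\widehat\Theta$ is admissible by Lemma \ref{lem:admissible}.

Now let $X=X_0$ and $r_{i,h}=r_i$. The range of $q$ is the sum of the spaces $\phi_s\otimes\bC^N$, where $\phi_s(y,h)=D^{-1/2}(-1)^{h_s}$. Identify this range with $\bC^k\otimes\bC^N$, with matrix units $e_{s,t}$ on $\bC^k$. Orthogonality of the characters of $G_2$ gives
\[
|G_1|\,qaq=T+T^*,\qquad\text{where }T=\sum_{s=1}^k\epsilon_s\,e_{s,s+1}\otimes r_{i_s}.
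\]
The operator $T$ is unitary. Moreover $\Tr T^j=0$ unless $k$ divides $j$, and $\Tr T^{kj}=kN\tau(w^j)$. Since $1+\lambda^2-\lambda(T+T^*)=(1-\lambda T)(1-\lambda T^*)$, expanding the logarithm yields
\[
D^2\Theta(X_0,\mathbf r)=2DL\sum_{j\geq1}\frac{\lambda^{kj}}j\re\tau(w^j).
\]
The first term is $V$, and the remaining terms have absolute sum at most $c\lambda^k$. Take $L$ large.
\end{proof}

To make the copies agree, we use the covariant function
\[
\Xi(X,\mathbf r)=\sum_{i=1}^n\sum_{u\in G_2}\Big\|\Big[\sum_{h\in G_2}1_{\{(y_i,h)\}}\otimes\frac{1+r_{i,h}}2,\ X^{(0,u)}\Big]\Big\|_2^2.
\]
By Lemma \ref{lem:admissible}, $-\gamma\widehat\Xi$ is admissible for every $\gamma>0$. At $X=X_0$ we have
\[
\Xi(X_0,\mathbf r)=\frac1{4D}\sum_{i,u,h}\|r_{i,h}-r_{i,h+u}\|_2^2.
\]

\begin{lem}
\label{lem:copies}
Let $\eps$ and $\Theta$ be as in Lemma \ref{lem:pencil}. For all sufficiently large $\gamma$ and all sufficiently large even $N$,
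\[
\left|\log\frac{\bE e^{M^2(\Theta-\gamma\Xi)(X_0,\mathbf r)}}{\bE e^{-\gamma M^2\Xi(X_0,\mathbf r)}}-\log\Z'_V(N)\right|\leq3\eps N^2.
\]
\end{lem}
\begin{proof}
Reweight the law of $\mathbf r$ by $e^{-\gamma M^2\Xi(X_0,\mathbf r)}$. The ratio is the expectation of $e^{N^2D^2\Theta(X_0,\mathbf r)}$ under the new law. Under this law the families $(r_{i,h})_h$ are independent for different $i$, and each is invariant under simultaneous conjugation. So the $r_i:=r_{i,0}$ are still independent random symmetries.

By (H2), the event that $\|r_{i,h}-r_i\|\leq\gamma^{-1/2}$ for all $i,h$ has original probability at least $\gamma^{-CM^2}$, for $\gamma\geq2$. On this event $\gamma\Xi\leq C$. After enlarging $C$, the denominator is therefore at least $\gamma^{-CM^2}$. Hence, under the new law, for each $\eta>0$,
\[
\bP\Big(\max_{i,h}\|r_{i,h}-r_i\|_2>\eta\Big)\leq\exp\Big(M^2\Big(C\log\gamma-\frac{\gamma\eta^2}{4D}\Big)\Big).
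\]
Choose $\eta$ so small that $|D^2\Theta(X_0,\mathbf r)-V(r_1,\ldots,r_n)|\leq2\eps$ outside this event. Then take $\gamma$ large and apply Lemma \ref{lem:discard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Choose $V$ by Lemma \ref{lem:words}, then $\Theta$ by Lemma \ref{lem:pencil}, and then $\gamma$ by Lemma \ref{lem:copies}. Choose $\beta$ so that Lemma \ref{lem:transfer} applies, with $\eps/D^2$ in place of $\eps$, to both $\Theta-\gamma\Xi$ and $-\gamma\Xi$. The functions
\[
S_1=\widehat\Theta-\gamma\widehat\Xi-\beta\E\qqand S_0=-\gamma\widehat\Xi-\beta\E
\]
are admissible of order $2D$. Subtract the two instances of Lemma \ref{lem:transfer} and use Lemma \ref{lem:copies}. For large even $N$ this gives
\[
\left|\log\frac{I_{S_1}(DN)}{I_{S_0}(DN)}-\log\Z_V'(N)\right|\leq5\eps N^2.
\]
Replace $N$ by $2N$, and apply Proposition \ref{prop:remove} with $\eps/(2D)^2$ in place of $\eps$. Call the resulting integer $m_0$. We obtain the theorem with $m=2Dm_0$, $K=K_1$, $K'=K_0$, and $23\eps$ in place of $\eps$.

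Finally, suppose $\Phi=\re\tau(f)$ with $f$ rational. Then $V$ is obtained from $f$ by substitution. Each later parameter is chosen to satisfy an explicit inequality. The constants in these inequalities are of three kinds: the universal constants of (H2) and (R2), constants read off from the finite group $H$ and its group algebra, and bounds and Lipschitz constants of functions already constructed. So all the choices can be made by an algorithm. The threshold for $N$ plays no part in them.
\end{proof}

\section{Bi-Free Entropy of Planar Measures}
\label{sec:entropy}

For $\rho\in\Pi_d$, let $\mu_\rho$ be the probability measure on $[0,1]^2$ with density $d^2\rho_{ij}$ on the cell $(\frac{i-1}d,\frac id]\times(\frac{j-1}d,\frac jd]$. Both of its marginals are uniform. We call $\mu_\rho$ a \emph{rational step measure} if all $\rho_{ij}$ are rational and strictly positive. Such measures have finite entropy, by Lemmas \ref{lem:orbital} and \ref{lem:continuity} below.

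\begin{thm}
\label{thm:uncomputable}
There is no algorithm that, given a rational step measure $\mu$ and a rational $\eps>0$, computes $\chi(\mu)$ to within $\eps$. Likewise, there is no algorithm that computes $F_K$ to within $\eps$ from a rational kernel $K$ and $\eps$.
\end{thm}

\begin{thm}
\label{thm:limit}
The following are equivalent.
\begin{enumerate}
\item $\chi(x)=\underline\chi(x)$ for every finite self-adjoint tuple $x$ in a tracial von Neumann algebra.
\item $\chi(\mu)=\underline\chi(\mu)$ for every compactly supported probability measure $\mu$ on $\bR^2$.
\item $\chi(\mu)=\underline\chi(\mu)$ for every rational step measure $\mu$.
\item $N^{-2}\log I_K(N)$ converges for every kernel $K$.
\end{enumerate}
\end{thm}

To pass from $I_K$ to the entropy, define for $\rho\in\Pi_d$
\[
s(\rho)=\inf_{\gamma>0}\,\limsup_{N\to\infty}\frac1{N^2}\log\bP\big(|\rho(U)-\rho|<\gamma\big)\leq0,
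\]
where $U\in U(N)$ is Haar distributed. Define $\underline s(\rho)$ in the same way with $\liminf$. By the coupling in Section \ref{sec:prelim}, both may be computed along the multiples of $d$. The first lemma separates eigenvalues from eigenvectors, as in the orbital approach of \cite{HMU} and \cite[Section 5]{CS}. Put $\chi_0=\log(2\pi)-\frac32$.

\begin{lem}
\label{lem:orbital}
We have $\chi(\mu_\rho)=\chi_0+s(\rho)$ and $\underline\chi(\mu_\rho)=\chi_0+\underline s(\rho)$. Moreover, $\chi(\mu)\leq\chi_0+s(\rho)$ for every $\mu$ on $[0,1]^2$ with uniform marginals and cell masses $\rho$.
\end{lem}
\begin{proof}
Let $\mu$ have uniform marginals and cell masses $\rho$, and fix $R>1$. Put $\Delta=\operatorname{diag}(\frac1N,\frac2N,\ldots,1)$. The moments of the measure
\[
\mu_U=\frac1N\sum_{a,b}|U_{ab}|^2\,\delta_{(a/N,\,b/N)}
\]
are the numbers $\tau(\Delta^iU\Delta^jU^*)$.

Under Lebesgue measure, a pair $(A,B)$ is conjugate to $(A^\uparrow,UB^\uparrow U^*)$. Here $A^\uparrow$ and $B^\uparrow$ are the diagonal matrices of increasing eigenvalues, and $U$ is Haar distributed and independent of them. Suppose that $\|A\|,\|B\|\leq R$, that enough moments of $A$ and of $B$ are close to those of the uniform law, and that $N$ is large. Then $A^\uparrow$ and $B^\uparrow$ are close to $\Delta$ in $\|\cdot\|_2$. So the numbers $\tau(A^iB^j)$ are close to the moments of $\mu_U$, uniformly in $U$. By (\ref{eq:one-variable}), the conditions on the eigenvalues contribute $\chi_0$, for both $\limsup$ and $\liminf$. Therefore
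\begin{align}
\chi(\mu)=\chi_0+\inf_O\,\limsup_{N\to\infty}\frac1{N^2}\log\bP(\mu_U\in O), \label{eq:orbital}
\end{align}
where $O$ runs over the weak neighbourhoods of $\mu$. The same holds for $\underline\chi$ with $\liminf$. The cell boundaries are $\mu$-null, so $\rho(U)$ is close to $\rho$ whenever $\mu_U$ is close to $\mu$. This proves the upper bounds.

For the lower bounds, let $W,W'$ be independent Haar elements of the group of unitaries commuting with $\D_d$, and fix $U$. Then $\rho(WUW')=\rho(U)$, and the mean of $\mu_{WUW'}$ spreads the mass $\rho(U)_{ij}$ evenly over the grid points of the cell $(i,j)$. By (H3), the moments of $\mu_{WUW'}$ concentrate at their means, uniformly in $U$. Haar measure is invariant under $U\mapsto WUW'$. Thus for each neighbourhood $O$ of $\mu_\rho$ there is a $\gamma>0$ such that $\bP(\mu_U\in O)\geq\frac12\bP(|\rho(U)-\rho|<\gamma)$ for large $N$.
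\end{proof}

Microstate entropies are upper semicontinuous by definition. We need an explicit estimate in the other direction. Let $\rho^0\in\Pi_d$ have all entries $1/d^2$, and put $\rho_\eps=(\rho+\eps\rho^0)/(1+\eps)$.

\begin{lem}
\label{lem:continuity}
Let $\rho,\rho'\in\Pi_d$ and $0<\eps\leq1$. If $|\rho'-\rho_\eps|\leq\eps/(10d^2)$, then
\[
s(\rho')>-\infty\qqand s(\rho')\geq s(\rho)-2\eps\log(300d^2/\eps).
\]
\end{lem}
\begin{proof}
Put $\delta=\eps/(100d^2)$. Let $N$ be a large multiple of $d$, let $k=\lceil\eps N\rceil$, and let $\tilde U$ be a Haar unitary of size $\tilde N=N+k$. Let $e$ be the projection onto the last $k$ coordinates, and consider the event $\|(\tilde U-1)e\|\leq\delta$. The $\tilde N\times k$ isometries form a homogeneous space with a $\delta$-net of at most $(3/\delta)^{2k\tilde N}$ points. So this event has probability at least $(\delta/3)^{2k\tilde N}$.

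On this event, let $U$ be the unitary part of $\tilde U_{11}$. We have $\|e(\tilde U-1)\|\leq\delta$ and $\|\tilde U_{11}-U\|\leq\delta^2$, so $\|\tilde U-U\oplus1\|\leq3\delta$. The event is invariant under right multiplication by $U(N)\oplus1$, so $U$ is conditionally Haar distributed. Suppose in addition that $|\rho(U)-\rho|<\delta$. We will permute the rows and columns of $\tilde U$ so that $\rho(\tilde U)$ becomes $\rho'+O(N^{-1/2})$.

Label the first $N$ rows and columns by $1,\ldots,d$ according to their blocks in $M_N$. Given $\xi\in\Pi_d$, draw a pair of labels with law $\xi$ independently for each $a>N$. Give its first member to row $a$ and its second member to column $a$. Let $\hat\rho_{ij}$ be the sum of $|\tilde U_{ab}|^2/\tilde N$ over the rows labelled $i$ and the columns labelled $j$. The marginals of $\xi$ are uniform, so only the terms with $a=b>N$ have means that depend on $\xi$. Hence
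\[
\bE\hat\rho=\bar\rho+t(\xi-\rho^0),\qquad\text{where }t=\frac1{\tilde N}\sum_{a>N}|\tilde U_{aa}|^2\geq\frac\eps3
\]
and $\bar\rho\in\Pi_d$ is the mean for $\xi=\rho^0$.

With $U\oplus1$ in place of $\tilde U$, the matrix $\bar\rho$ would be $(N\rho(U)+k\rho^0)/\tilde N$. This substitution changes each entry by at most $2\|\tilde U-U\oplus1\|_2\leq6\delta$. Thus $|\bar\rho-\rho_\eps|\leq8\delta$ for large $N$, and $|\rho'-\bar\rho|\leq18\delta\leq t/d^2$. It follows that $\xi=\rho^0+(\rho'-\bar\rho)/t$ lies in $\Pi_d$, and for this choice $\bE\hat\rho=\rho'$.

Changing one pair of labels changes each entry of $\hat\rho$ by at most $2/\tilde N$, so these entries have variance $O(1/N)$. Hence some labelling has $\hat\rho=\rho'+O(N^{-1/2})$. The row and column sums of $\hat\rho$ are the frequencies of the labels. After changing $O(\sqrt N)$ labels, the label classes therefore have the same sizes as the blocks in $M_{\tilde N}$. Sorting rows and columns by label gives the required permutations.

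Haar measure is invariant under these permutations. So for every $\gamma>0$ and all large $N$,
\[
\bP\big(|\rho(\tilde U)-\rho'|<\gamma\big)\geq(\tilde N!)^{-2}\,(\delta/3)^{2k\tilde N}\,\bP\big(|\rho(U)-\rho|<\delta\big).
\]
Since $s(\rho)\leq0$ and $\log\tilde N!=o(N^2)$, the stated inequality follows. Finally, the last event contains the operator norm ball of radius $\delta/4$ about a suitable permutation matrix. By (H2) its probability is at least $(\delta/4C)^{N^2}$, so $s(\rho')>-\infty$.
\end{proof}

\begin{lem}
\label{lem:net}
From a rational kernel $K$ of order $d$ and a rational $\eta>0$, one can compute a finite set $\mathcal N\subseteq\Pi_d$ of strictly positive rational matrices such that
\[
F_K-\eta\leq\max_{\rho\in\mathcal N}\big(\langle K,\rho\rangle+s(\rho)\big)\leq F_K.
\]
\end{lem}
\begin{proof}
We have
\begin{align}
F_K=\sup_{\rho\in\Pi_d}\big(\langle K,\rho\rangle+s(\rho)\big). \label{eq:legendre}
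\end{align}
For one inequality, restrict the integral to a neighbourhood of $\rho$. For the other, cover $\Pi_d$ by finitely many small neighbourhoods.

Choose a rational $\eps\in(0,1]$ with $3\eps|K|+2\eps\log(300d^2/\eps)\leq\eta$. Let $\mathcal N$ be a rational $\eps/(10d^2)$-net of the rational polytope $\{\rho_\eps:\rho\in\Pi_d\}$. For each $\rho\in\Pi_d$, Lemma \ref{lem:continuity} applies to some $\rho'\in\mathcal N$, and $\sum_{i,j}|\rho'_{ij}-\rho_{ij}|\leq3\eps$. The result follows from (\ref{eq:legendre}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncomputable}]
By Lemmas \ref{lem:orbital} and \ref{lem:net}, an algorithm for $\chi$ would give one for $F_K$. We show that the latter would solve the halting problem.

Given a Turing machine, take the data of Theorem \ref{thm:MIP}. Introduce self-adjoint contractions $A_{x,a}$, say $n$ in all, and put
\[
P^x_a=Y_{x,a}^*A_{x,a}^2Y_{x,a},\qquad\text{where }Y_{x,a}=(1-A_{x,a-1}^2)\cdots(1-A_{x,1}^2)\text{ and }Y_{x,1}=1.
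\]
Then $0\leq P^x_a\leq Y_{x,a}^*Y_{x,a}-Y_{x,a+1}^*Y_{x,a+1}$, so $\sum_aP^x_a\leq1$. If $A_{x,1},\ldots,A_{x,k}$ are mutually orthogonal projections, then $P^x_a=A_{x,a}$. We can write $\omega(P)=\re\tau(f(A))$ for a polynomial $f$ with rational coefficients. Compute an integer $\Lambda\geq1$ such that $f$ is $\Lambda$-Lipschitz on tuples of contractions, for the largest operator norm distance between entries. Choose an integer $b\geq4n\log(16\Lambda)+16$, and put $\Phi=b\re\tau(f)$.

If the machine does not halt, then $N^{-2}\log\Z_\Phi(N)\leq b/2$ for all $N$.

Suppose it halts. Taking direct sums of the perfect strategy and padding with zeros, we find for all large $N$ a tuple $A^0\in\B_N^n$ with $\re\tau(f(A^0))\geq\frac78$. Put $t=1/(16\Lambda)$. The set $(1-t)A^0+t\B_N^n$ lies in $\B_N^n$ and has relative volume $t^{nN^2}$. On it $\re\tau(f)\geq\frac34$. Hence
\[
\frac1{N^2}\log\Z_\Phi(N)\geq\frac{3b}4-n\log(16\Lambda)\geq\frac b2+4.
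\]

Compute $m,K,K'$ by Theorem \ref{thm:universal} with $\eps=1$. The bounds above hold for all large $N$, and $F_K$ and $F_{K'}$ may be computed along the multiples of $m$. So $m^2(F_K-F_{K'})$ is at least $b/2+3$ if the machine halts, and at most $b/2+1$ otherwise. Approximating $F_K$ and $F_{K'}$ to within $1/(3m^2)$ would decide between the two cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(1)$\Rightarrow$(2). Fix $R$. Let $\mathcal L$ be the compact set of laws of pairs $x$ of norm at most $R$ whose moments $\tau(x_1^ix_2^j)$ are those of $\mu$. Let $t>\sup_{x\in\mathcal L}\chi(x)$. Cover $\mathcal L$ by finitely many open sets of laws, each having microstates whose normalized logarithmic volume has limit superior less than $t$. By compactness, these sets contain the laws of all sufficiently accurate microstates for $\mu$. So the entropy of $\mu$ with cutoff $R$ is at most $\sup_{x\in\mathcal L}\chi(x)$. On the other hand, a microstate for $x\in\mathcal L$ is a microstate for $\mu$. Thus $\chi(x)=\underline\chi(x)\leq\underline\chi(\mu)$, and (2) follows.

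(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(4). We may assume that $K$ is rational. For strictly positive rational $\rho\in\Pi_d$, Lemma \ref{lem:orbital} gives $\underline s(\rho)=s(\rho)$. Hence
\[
\liminf_{N\to\infty}\frac1{N^2}\log I_K(N)\geq\langle K,\rho\rangle+s(\rho).
\]
By Lemma \ref{lem:net}, the supremum of the right side over such $\rho$ is $F_K$.

(4)$\Rightarrow$(1). By Theorem \ref{thm:universal}, $N^{-2}\log\Z_\Phi(N)$ converges for every continuous $\Phi$. Let $O$ be a neighbourhood of $\lambda\in\T_n$, and let $p_N(O)$ be the probability that a uniform element of $\B_N^n$ has its law in $O$. Choose a continuous $\phi:\T_n\to[0,1]$ that vanishes on a neighbourhood $O'$ of $\lambda$ and equals $1$ outside $O$. For $T>0$,
\[
p_N(O')\leq\Z_{-T\phi}(N)\leq p_N(O)+e^{-TN^2}.
\]
Letting $N\to\infty$ and then $T\to\infty$ gives $\limsup N^{-2}\log p_N(O')\leq\liminf N^{-2}\log p_N(O)$. The normalized logarithmic volume of $\B_N$ converges, so the two entropies of $\lambda$ agree for the cutoff $R=1$. By rescaling, they agree for every tuple and every cutoff exceeding its norm.
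\end{proof}

\begin{rem}
The jumps of the density are not responsible for Theorem \ref{thm:uncomputable}. It also holds for strictly positive polynomial densities on $[0,1]^2$ with rational coefficients.

To see this, let $\rho'$ be the cell masses of a rational step measure $\mu_\rho$ on a finer grid, of order $d'$ divisible by $d$. Put $\beta_i(x)=d'\binom{d'-1}{i-1}x^{i-1}(1-x)^{d'-i}$, and let $\tilde\mu$ have density $\sum_{i,j}\rho'_{ij}\beta_i(x)\beta_j(y)$. The $\beta_i$ are probability densities with average $1$. So the diagonal entries of $\Delta$ can be permuted to have asymptotic distribution $\beta_i$ in the $i^{\mathrm{th}}$ block. This does not change the joint law of the numbers $\tau(\Delta^iU\Delta^jU^*)$. The lower bound argument in Lemma \ref{lem:orbital} then gives $\chi(\tilde\mu)\geq\chi_0+s(\rho')=\chi(\mu_\rho)$.

On the other hand, Lemma \ref{lem:orbital} and (\ref{eq:legendre}) give $\int K\,d\tilde\mu+\chi(\tilde\mu)-\chi_0\leq F_K$. The integral $\int K\,d\tilde\mu$ can be computed exactly, and it tends to $\langle K,\rho\rangle$ as $d'\to\infty$. Hence the measures $\tilde\mu$ can replace the step measures in Lemma \ref{lem:net}.
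\end{rem}

\begin{rem}
The measure $\mu_U$ records the overlaps between the eigenvectors of two independent GUE matrices. Its marginals are asymptotically uniform, so condition (4) of Theorem \ref{thm:limit} is unchanged if step kernels are replaced by continuous ones. By the lemmas of Varadhan and Bryc \cite[Sections 4.3 and 4.4]{DZ}, it is therefore equivalent to a large deviation principle for $\mu_U$ at speed $N^2$.

We do not decide whether these equivalent conditions hold. We also note that the order $d$ is part of the input in Theorem \ref{thm:uncomputable}. The proof does not exhibit a single measure whose entropy is a non-computable number.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBGS} S. T. Belinschi, H. Bercovici, Y. Gu, and P. Skoufranis, \emph{Analytic subordination for bi-free convolution}, J. Funct. Anal. \textbf{275} (2018); arXiv:1702.01673.

\bibitem{BCG} P. Biane, M. Capitaine, and A. Guionnet, \emph{Large deviation bounds for matrix Brownian motion}, Invent. Math. \textbf{152} (2003), 433--459.

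\bibitem{CS} I. Charlesworth and P. Skoufranis, \emph{Analogues of entropy in bi-free probability theory: microstates}, arXiv:1902.03874.

\bibitem{Co} B. Collins, \emph{Product of random projections, Jacobi ensembles and universality problems arising from free probability}, Probab. Theory Related Fields \textbf{133} (2005), 315--344.

\bibitem{CGM} B. Collins, A. Guionnet, and E. Maurel-Segala, \emph{Asymptotics of unitary and orthogonal matrix integrals}, Adv. Math. \textbf{222} (2009), 172--215.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{GH} W. T. Gowers and O. Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. \textbf{208} (2017), 1784--1817.

\bibitem{GZ} A. Guionnet and O. Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. \textbf{188} (2002), 461--515.

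\bibitem{HMU} F. Hiai, T. Miyamoto, and Y. Ueda, \emph{Orbital approach to microstate free entropy}, Internat. J. Math. \textbf{20} (2009), 227--273.

\bibitem{HP} F. Hiai and D. Petz, \emph{The Semicircle Law, Free Random Variables and Entropy}, Amer. Math. Soc., 2000.

\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem{J2026} D. Jekel, \emph{On counterexamples to the unification of free entropy}, arXiv:2610.27243.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{MS} K. Mastel and W. Slofstra, \emph{Two prover perfect zero knowledge for $\mathrm{MIP}^*$}, arXiv:2404.00926.

\bibitem{Ma} A. Matytsin, \emph{On the large-$N$ limit of the Itzykson--Zuber integral}, Nuclear Phys. B \textbf{411} (1994), 805--820.

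\bibitem{Me} E. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge Univ. Press, 2019.

\bibitem{NV} A. Natarajan and T. Vidick, \emph{A quantum linearity test for robustly verifying entanglement}, Proceedings of STOC 2017, 1003--1015.

\bibitem{OAI} OpenAI, \emph{A finite-entropy separation of microstates and nonmicrostates free entropy}, preprint (2026), github.com/openai/math.

\bibitem{Pa} A. Pajor, \emph{Metric entropy of the Grassmann manifold}, Convex Geometric Analysis, MSRI Publ. \textbf{34} (1999), 181--188.

\bibitem{S2016} P. Skoufranis, \emph{A combinatorial approach to Voiculescu's bi-free partial transforms}, Pacific J. Math. \textbf{283} (2016); arXiv:1504.06005.

\bibitem{Sz} S. J. Szarek, \emph{Nets of Grassmann manifold and orthogonal group}, Proceedings of Research Workshop on Banach Space Theory, Univ. Iowa, 1982, 169--185.

\bibitem{V1994} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, II}, Invent. Math. \textbf{118} (1994), 411--440.

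\bibitem{V2014} D. Voiculescu, \emph{Free probability for pairs of faces I}, Comm. Math. Phys. \textbf{332} (2014), 955--980.

\bibitem{V2016-1} D. Voiculescu, \emph{Free probability for pairs of faces II: 2-variables bi-free partial $R$-transform and systems with rank $\leq1$ commutation}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 1--15.

\bibitem{V2016-2} D. Voiculescu, \emph{Free probability for pairs of faces III: 2-variables bi-free partial $S$- and $T$-transforms}, J. Funct. Anal. \textbf{270} (2016); arXiv:1504.03765.

\end{thebibliography}

\end{document}
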